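# A short proof that edge ideals with linear syzygies have every regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantinescu, Kahle and Varbaro proved that for every $r\ge1$ there is an edge ideal with linear syzygies whose quotient has regularity $r$. Earlier proofs use complexes of groups, or CAT(0) cube complexes together with residual finiteness of Coxeter groups. We give a short proof with explicit graphs that work over all fields at once. It rests on the fact that two distinct transpositions of three symbols do not commute. Apart from that, it needs only Hochster's formula and the fact that comparable maps of posets are homotopic.

## 1. Introduction

Let $K$ be a field and $G$ a finite simple graph with vertex set $V$. Put $S=K[x_v:v\in V]$ and $I(G)=(x_ux_v: uv\text{ is an edge of }G)$. The *regularity* of $S/I(G)$ is $\max\{j-i:\beta_{i,j}\ne0\}$, where the $\beta_{i,j}$ are its graded Betti numbers. The ring has *property $N_p$* if $\beta_{i,j}=0$ whenever $1\le i\le p$ and $j\ne i+1$. Thus $N_2$ says that $I(G)$ has linear syzygies.

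We reprove the main theorem of [CKV16].

**Theorem A.** *For every integer $r\ge1$ there is a graph $G_r$ such that, over every field, $S/I(G_r)$ satisfies $N_2$ and $\operatorname{reg}(S/I(G_r))=r$.*

### Previous proofs

The proof in [CKV16] quotes the flag-no-square orientable pseudomanifolds of Januszkiewicz and Świątkowski [JŚ03]. These are built with complexes of groups, as are the later examples in [Hag03, JŚ06, A+09].

The simplest earlier construction that we know is Osajda's [Osa13], which he reports was also found independently by Haglund. It is still the one cited as the simpler construction in recent work [FH26]. Its inductive step has three parts.

1. Take the Davis complex of the right-angled Coxeter group of a flag-no-square complex, and replace each cube by a simplex. An analysis of links and Helly properties of CAT(0) cube complexes show that the result is flag-no-square.
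2. Pass to a suitable finite quotient, using that Coxeter groups are residually finite and virtually torsion-free.
3. Find rational cohomology one degree higher, by averaging cochains and applying the nerve theorem.

This gives a lower bound on the regularity. In [CKV19] it is shown that in characteristic zero the step raises the regularity by exactly one, and Theorem A is extended to $N_p$. That paper uses virtual cohomological dimension and a theorem of Lyubeznik on local cohomology. A related exactness result is in [L+25].

### What is new

The statement of Theorem A is known, and our contribution is its proof. From Osajda we keep the idea of passing from a graph to a Cayley graph whose generators are its cliques, and the idea of an alternating sum over the group. Two new ingredients replace the rest.

* **An explicit finite group.** We use one copy of the symmetric group $S_3$ for each non-edge, together with signs. One cancellation rule in this group (Lemma 1) both excludes induced 4-cycles and identifies all cliques. No infinite group, cube complex, local-to-global argument or residual finiteness is needed.
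* **A poset of the right dimension.** Through the induction we carry a poset of dimension $r-1$ whose subposets model all induced subcomplexes. The upper bound on the regularity is then immediate. A nonzero $(r-1)$-cycle cannot be a boundary, so the lower bound needs no averaging and holds in every characteristic.

The whole proof is in Sections 3 and 4. Section 5, which is not needed for Theorem A, recovers the extension to $N_p$. We claim no improvement in the number of variables, which here grows like a tower of exponentials.

## 2. Conventions and two standard facts

It is convenient to work with the complement $L$ of $G$. A *clique* of $L$ is a possibly empty set of pairwise adjacent vertices. A *non-edge* is a pair of distinct non-adjacent vertices. A *square* is an induced 4-cycle. We write
$$K[L]=S/(x_ux_v:\{u,v\}\text{ is a non-edge of }L)=S/I(G).$$
For $U\subseteq V$, let $\Delta_U$ be the simplicial complex of cliques contained in $U$.

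**Hochster's formula** [MS05, Corollary 5.12] states that
$$\beta_{i,j}(K[L])=\sum_{|U|=j}\dim_K\widetilde H_{j-i-1}(\Delta_U;K).$$
Hence
$$\operatorname{reg}K[L]=\max\{d:\widetilde H_{d-1}(\Delta_U;K)\ne0\text{ for some }U\subseteq V\}.\tag{1}$$
It also follows that *if $L$ has no square, then $K[L]$ satisfies $N_2$*. Indeed, syzygies among quadratic monomials are generated by those between pairs, which have degree 3 or 4. And $\beta_{2,4}=0$, because the 4-cycle is the only graph on four vertices whose clique complex has $\widetilde H_1\neq0$.

We identify a finite poset with its order complex, whose simplices are its chains.

**The order homotopy lemma** [Qui78, §1.3] states that two order-preserving maps $f,f':P\to Q$ with $f(x)\le f'(x)$ for all $x$ are homotopic.

## 3. The construction

Let $L$ be a graph with vertex set $V$, and let $*$ be a new symbol. Define the finite group
$$\Gamma=\{\pm1\}^V\times\prod_{e\text{ non-edge of }L}\operatorname{Sym}(e\cup\{*\}).$$
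For $v\in V$, let $s_v\in\Gamma$ be the element that is $-1$ in coordinate $v$, is the transposition $(v\;*)$ in every coordinate $e$ with $v\in e$, and is the identity elsewhere.

Each $s_v$ has order two. If $u$ and $v$ are adjacent, then $s_u$ and $s_v$ commute, since no coordinate is nontrivial in both. So for a clique $\sigma$ we may put
$$s_\sigma=\prod_{v\in\sigma}s_v,\qquad \Gamma_\sigma=\{s_\tau:\tau\subseteq\sigma\}.$$
Then $s_\sigma^2=1$, and $\Gamma_\sigma$ is a subgroup. The factor $\{\pm1\}^V$ shows that, for cliques $\sigma$ and $\tau$,
$$s_\tau\in\Gamma_\sigma\iff\tau\subseteq\sigma.\tag{2}$$

**Definition.** The graph $L'$ has vertex set $\Gamma$. Its edges join $g$ to $gs_\sigma$, for all $g\in\Gamma$ and all nonempty cliques $\sigma$ of $L$.

Every coset $g\Gamma_\sigma$ is a clique of $L'$.

**Lemma 1.** *Let $\sigma,\tau,\sigma',\tau'$ be cliques with $s_\sigma s_\tau=s_{\sigma'}s_{\tau'}$. If $u\in\sigma$ and $v\in\tau$ form a non-edge, then $u\in\sigma'$ and $v\in\tau'$.*

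*Proof.* Look at the coordinate $\{u,v\}$, and put $a=(u\;*)$ and $b=(v\;*)$. A clique $\rho$ cannot contain both $u$ and $v$. So this coordinate of $s_\rho$ is $a$ if $u\in\rho$, is $b$ if $v\in\rho$, and is $1$ otherwise. The left side of the equation therefore has coordinate $ab$. Since $ab\notin\{1,a,b,ba\}$, the two factors on the right have coordinates $a$ and $b$, in that order. ∎

**Lemma 2.** *If $L$ has no square, then $L'$ has no square.*

*Proof.* Suppose that $g_0,g_1,g_2,g_3,g_4=g_0$ is a square of $L'$, with $g_i=g_{i-1}s_{\sigma_i}$. Going around it in both directions gives
$$g_0^{-1}g_2=s_{\sigma_1}s_{\sigma_2}=s_{\sigma_4}s_{\sigma_3},\qquad g_1^{-1}g_3=s_{\sigma_2}s_{\sigma_3}=s_{\sigma_1}s_{\sigma_4}.$$
Since $\{g_0,g_2\}$ is a non-edge, $\sigma_1\cup\sigma_2$ is not a clique. So some $u\in\sigma_1$ and $v\in\sigma_2$ form a non-edge, and Lemma 1 gives
$$u\in\sigma_4\cap\sigma_1,\qquad v\in\sigma_2\cap\sigma_3.$$
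In the same way, the second equation gives a non-edge $\{u',v'\}$ with
$$u'\in\sigma_1\cap\sigma_2,\qquad v'\in\sigma_3\cap\sigma_4.$$
Thus each of $u,v$ lies in a common clique with each of $u',v'$. No clique contains a non-edge, so the four vertices are distinct. Hence $u,u',v,v'$ is a square of $L$, a contradiction. ∎

## 4. The regularity goes up by exactly one

Fix a field $K$ and an integer $r\ge1$. A *frame of rank $r$* for $L$ is a set $P$ of nonempty cliques, ordered by inclusion, with these properties:

* **(F1)** For every nonempty clique $\sigma$, there is a least member $\overline\sigma$ of $P$ containing $\sigma$.
* **(F2)** Every chain in $P$ has at most $r$ members.
* **(F3)** $\widetilde H_{r-1}(P;K)\ne0$.

**Lemma 3.** *If $L$ has a frame $P$ of rank $r$, then $\operatorname{reg}K[L]=r$.*

*Proof.* Let $\emptyset\neq U\subseteq V$. Let $Q_U$ be the poset of nonempty cliques contained in $U$, which is the barycentric subdivision of $\Delta_U$. Let $P_U$ consist of the members of $P$ that meet $U$. The order-preserving maps
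$$Q_U\to P_U,\ \ \sigma\mapsto\overline\sigma,\qquad\qquad P_U\to Q_U,\ \ \tau\mapsto\tau\cap U$$
satisfy $\sigma\subseteq\overline\sigma\cap U$ and $\overline{\tau\cap U}\subseteq\tau$. By the order homotopy lemma they are homotopy inverse, so $\Delta_U\simeq P_U$.

By (F2), no $P_U$ has homology above degree $r-1$. By (F3), $P_V=P$ has nonzero reduced homology in degree $r-1$. Now apply (1). ∎

**Lemma 4.** *If $P$ is a frame of rank $r$ for $L$, then*
$$P'=\{g\Gamma_\sigma:\ g\in\Gamma,\ \sigma\in P\cup\{\emptyset\}\}$$
*is a frame of rank $r+1$ for $L'$.*

*Proof.* The members of $P'$ that contain a given $g$ are the cosets $g\Gamma_\sigma$. By (2), they form a copy of the poset $P\cup\{\emptyset\}$, with least element $\{g\}$. The members of any chain in $P'$ have a common element, so (F2) follows.

For (F1), let $A$ be a clique of $L'$ containing $g$. Then $A=\{gs_\tau:\tau\in T\}$ for some set $T$ of cliques of $L$. For $\tau_1,\tau_2\in T$, the vertices $gs_{\tau_1}$ and $gs_{\tau_2}$ are equal or adjacent, so $s_{\tau_1}s_{\tau_2}=s_\pi s_\emptyset$ for some clique $\pi$. By Lemma 1 there is no non-edge between $\tau_1$ and $\tau_2$, as one of its ends would lie in $\emptyset$. Hence $\rho=\bigcup_{\tau\in T}\tau$ is a clique. By (2), $A\subseteq g\Gamma_\sigma$ if and only if $\rho\subseteq\sigma$. So the least member of $P'$ containing $A$ is $g\Gamma_{\overline\rho}$, where $\overline\emptyset=\emptyset$.

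For (F3), take a nonzero reduced $(r-1)$-cycle $z$ of $P$. Let $z_g$ be its image under the embedding $\sigma\mapsto g\Gamma_\sigma$ of $P$ into $P'$. Let $c_g$ be the cone over $z_g$ with apex $\{g\}$, so that $\partial c_g=z_g$. Let $\varepsilon(g)$ be the product of the $\pm1$ coordinates of $g$, and put
$$z'=\sum_{g\in\Gamma}\varepsilon(g)\,c_g,\qquad\text{so that}\qquad \partial z'=\sum_{g\in\Gamma}\varepsilon(g)\,z_g .$$
Every simplex of $c_g$ has least member $\{g\}$. So different cones have no $r$-simplex in common, and $z'\ne0$.

The boundary $\partial z'$ is a linear combination of the sums
$$\sum_{g\in\Gamma}\varepsilon(g)\,[\,g\Gamma_{\sigma_1},\dots,g\Gamma_{\sigma_r}\,],\qquad \sigma_1\subsetneq\dots\subsetneq\sigma_r\text{ in }P.$$
In such a sum, choose $v\in\sigma_1$. Replacing $g$ by $gs_v$ fixes all $r$ cosets and reverses the sign, so the terms cancel in pairs. Thus $z'$ is a nonzero $r$-cycle. It is not a boundary, because by (F2) the poset $P'$ has no $(r+1)$-simplices. ∎

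**Proof of Theorem A.** Let $L_1$ consist of two non-adjacent vertices. It has no square, and its two singletons form a frame of rank 1. Put $L_{r+1}=L_r'$. By Lemmas 2 and 4, $L_r$ has no square and has a frame of rank $r$. So $K[L_r]$ satisfies $N_2$, and it has regularity $r$ by Lemma 3. Let $G_r$ be the complement of $L_r$. This graph does not depend on $K$. ∎

## 5. Complement: property $N_p$

One more factor in the group recovers the extension of Theorem A given in [CKV19].

**Theorem B.** *For all $p\ge2$ and $r\ge1$ there is a graph $G$ such that, over every field, $S/I(G)$ satisfies $N_p$ and has regularity $r$.*

A *hole* is an induced cycle of length at least 4. We use two further standard results.

* $K[L]$ satisfies $N_p$ if and only if $L$ has no hole of length at most $p+2$ [EGHP05, Theorem 2.1].
* A nonempty finite graph without holes has a vertex whose neighbours form a clique [Dir61].

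Let $\Lambda$ be a finite group with elements $\lambda_v$, $v\in V$, such that $\lambda_v^2=1$ and such that $\lambda_u,\lambda_v$ commute when $u,v$ are adjacent. Replace $\Gamma$ by $\Gamma\times\Lambda$ and $s_v$ by $(s_v,\lambda_v)$, and define $\Gamma_\sigma$ and $L'$ as before. Lemmas 1 and 4 hold with the same proofs. The proof of Lemma 4 also shows that every clique of $L'$ lies in a coset $g\Gamma_\rho$. So if the cliques of $L$ have at most $\omega$ vertices, those of $L'$ have at most $2^\omega$.

**Lemma 5.** *Let $\ell\ge4$. Suppose that the cliques of $L$ have at most $\omega$ vertices, and that $L$ has no hole of length at most $m=\ell\omega$. Then $\Lambda$ and the $\lambda_v$ can be chosen so that $L'$ has no hole of length at most $\ell$.*

*Proof.* We use the classical Magnus substitution $v\mapsto1+v$. Call two words in the alphabet $V$ *equivalent* if they differ by a sequence of swaps of consecutive letters that are adjacent in $L$. Call a word *reducible* if it is equivalent to a word with two equal consecutive letters.

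Let $R$ be the graded $\mathbb F_2$-algebra whose basis consists of the classes of irreducible words of length at most $m$. The product of two basis elements is their concatenation, or zero if this is reducible or too long. Let $\Lambda$ be the group of units of the finite ring $R$, and let $\lambda_v=1+v$.

Suppose that $s_{v_1}\cdots s_{v_n}=1$ with $1\le n\le m$. The degree $n$ part of $(1+v_1)\cdots(1+v_n)=1$ shows that $v_1\cdots v_n$ is reducible. By induction on $n$, this word can be turned into the empty word by swaps and by deletions of two equal consecutive letters.

Now suppose that $g_0,\dots,g_k=g_0$ is a hole of $L'$, with $k\le\ell$ and $g_i=g_{i-1}s_{\sigma_i}$. List the elements of $\sigma_1,\dots,\sigma_k$ in turn. This gives a word of length at most $m$ with product 1, so it can be emptied as above. Its set of letters $U$ has at most $m$ elements and therefore contains no hole. Choose $v\in U$ such that $v$ and its neighbours in $U$ form a clique $\rho$.

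Consider two occurrences of $v$ that are deleted together. They come from $\sigma_i$ and $\sigma_j$ for some $i<j$, and both of these cliques lie in $\rho$. Follow the product of the $s_u$ over the letters $u$ between the two occurrences. It equals 1 when they are deleted. Each earlier move either preserves it or multiplies it on one side by some $s_u$ with $u\in\rho$. So this product lies in $\Gamma_\rho$ from the start.

It follows that $g_{i-1},g_i,g_{j-1},g_j$ lie in one coset of $\Gamma_\rho$, which is a clique. They include at least three distinct vertices of the hole, a contradiction. ∎

**Proof of Theorem B.** Put $\omega_1=1$ and $\omega_{i+1}=2^{\omega_i}$. Put $\ell_r=p+2$ and $\ell_i=\ell_{i+1}\omega_i$ for $i<r$. Start from the graph $L_1$ above, which has no holes. Lemmas 4 and 5 give graphs $L_1,\dots,L_r$, independent of $K$, such that $L_i$ has cliques of size at most $\omega_i$, no hole of length at most $\ell_i$, and a frame of rank $i$. By Lemma 3, the complement of $L_r$ is the required graph. ∎
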